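\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RP}{\mathbb{RP}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\title{On sets defining few ordinary planes\\ without general position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in real projective $3$-space, with collinear triples allowed. Following Motzkin, a plane spanned by $P$ is ordinary if all but one of its points of $P$ are collinear. We classify the sets with $O(n^2)$ ordinary planes that are not concentrated on a plane or on two lines. Up to $O(1)$ points, such a set is a coset on a space quartic, a prism or antiprism with some of its points at infinity, or a cyclic configuration on a twisted cubic and a line. It follows that the minimum number of ordinary planes among non-concentrated sets is $n^2/9+O(n)$. We also show that every non-coplanar set that is not contained in two lines has at least a constant times as many ordinary planes as connecting lines, and we weaken the general position hypothesis in the structure theorem of Lin and Swanepoel in every dimension. The main new tool is an inequality of Melchior type for arrangements of planes.
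\end{abstract}

\section{Introduction}

By the Sylvester--Gallai theorem, a finite non-collinear set in the real plane has an \emph{ordinary line}, one containing exactly two of its points. Green and Tao \cite{GT} described all large sets of $n$ points with $O(n)$ ordinary lines and deduced that the minimum is at least $n/2$.

In space, a set on two skew lines need not span any plane with exactly three points. This led Motzkin \cite{Mo} to the following notion.

\begin{definition}
A hyperplane spanned by a finite set $P\subset\RP^d$ is \emph{ordinary} if all but one of its points of $P$ lie in a $(d-2)$-flat.
\end{definition}

Motzkin proved that ordinary planes exist, and Hansen \cite{H65} did the same for hyperplanes. Bonnice and Kelly \cite{BK} showed that $n$ non-coplanar points have at least $3n/11$ ordinary planes, and Hansen \cite{H80} raised this to $2n/5$.

Much more is known in general position, where a hyperplane is ordinary exactly when it contains $d$ points. For sets in $\RP^3$ with no three points collinear, Purdy and Smith \cite{PS} gave a quadratic lower bound. Ball \cite{Ba} and Lin and Swanepoel \cite{LS3} proved structure theorems for such sets, and found that the minimum is about $n^2/4$ when $n$ is even. Lin and Swanepoel \cite{LSd} then treated sets in $\RP^d$ in which every $d$ points are independent.

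Our first result removes the general position hypothesis in dimension three. Two new families appear. To describe the second, write
\[
c(\theta)=[\cos3\theta,\sin3\theta,\cos\theta,\sin\theta],\qquad u(\psi)=[\cos\psi,\sin\psi,0,0]\qquad(\theta,\psi\in\mathbb R/\pi\mathbb Z).
\]
These parametrise a twisted cubic and the real line joining two of its complex conjugate points. The points $c(\theta_1),c(\theta_2),c(\theta_3),u(\psi)$ are coplanar exactly when $\psi=\theta_1+\theta_2+\theta_3$.

We call a set of $n$ points in $\RP^3$ \emph{$\delta$-spread} if no plane, and no union of two lines, contains more than $(1-\delta)n$ of them.

\begin{theorem}\label{main}
Let $K,\delta>0$ and let $n$ be sufficiently large in terms of them. Let $P$ be a $\delta$-spread set of $n$ points in $\RP^3$ with at most $Kn^2$ ordinary planes. Then, after a projective transformation, $P$ differs in $O_{K,\delta}(1)$ points from one of the following:
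\begin{enumerate}
\item[(i)] a coset $H\oplus x$, with $4x\in H$, of a finite subgroup of the smooth points of an elliptic or acnodal space quartic;
\item[(ii)] the vertices of a prism or antiprism over a regular $m$-gon, together with any subset of the $m$ points at infinity on the chords of the $m$-gon;
\item[(iii)] the $2m$ points $c(\pi j/m)$ and $u(\pi j/m)$, $0\le j<m$.
\end{enumerate}
\end{theorem}

Each of these configurations has $O(n^2)$ ordinary planes. The second gives fewer than any set in general position.

\begin{theorem}\label{min}
Let $0<\delta\le1/3$. The minimum number of ordinary planes of a $\delta$-spread set of $n$ points in $\RP^3$ is $n^2/9+O_\delta(n)$.
\end{theorem}

The third result needs no spread condition and holds for all $n$. A \emph{connecting} line or plane is one spanned by points of $P$.

\begin{theorem}\label{lines}
There is an absolute constant $c>0$ with the following property. If a finite set $P\subset\RP^3$ lies neither in a plane nor in two lines, then the number of its ordinary planes is at least $c$ times the number of its connecting lines. In particular, if $|P|=n$ and at most $m$ points are collinear, there are $\Omega(n(n-m))$ ordinary planes.
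\end{theorem}

A planar set with one point added outside its plane shows that the order is best possible. Two skew lines must be excluded, since they give only $n$ ordinary planes.

In higher dimensions we obtain the conclusion of \cite[Theorem 1.1]{LSd} while allowing dependent $d$-tuples.

\begin{theorem}\label{higher}
Let $d\ge4$, $K>0$ and $\alpha<1/2$, and let $n$ be sufficiently large. Let $P$ be a set of $n$ points in $\RP^d$ such that every $d-1$ points are independent and no hyperplane contains more than $\alpha n$ points. If $P$ has at most $Kn^{d-1}$ ordinary hyperplanes, then it differs in $O_{d,K,\alpha}(1)$ points from a coset $H\oplus x$, with $(d+1)x\in H$, on an elliptic normal curve or a rational acnodal curve of degree $d+1$.
\end{theorem}

We do not remove general position entirely when $d\ge4$. We also make no attempt to track the dependence on $K$, which is linear in \cite{LS3,LSd}.

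\subsection*{Relation to previous work}

The method of \cite{Ba,LS3,LSd} is to project from a point $p\in P$ and apply the work of Green and Tao. In general position, every ordinary line of the projection comes from an ordinary plane. This fails once collinear triples are allowed, because a plane whose points lie on two lines through $p$ also projects to an ordinary line. There can be about $n^3$ such planes even when there are only $O(n^2)$ ordinary ones, as in type (ii).

We deal with this in Section~\ref{sec:dual}. We add up Melchior's identity \cite{Me} over all projections and show that the unwanted planes are paid for by non-triangular faces and by larger planes. The local lemma behind this (Lemma~\ref{sandwich}) is in the spirit of Hansen's proof \cite{H65}. The outcome is that all but $O(n^2)$ connecting planes are of four explicit kinds, which fit together according to rigid rules. A nearest vertex argument, as used by Kelly and Moser \cite{KM}, then gives Theorem~\ref{lines}.

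In Section~\ref{sec:structure} we follow Green and Tao in cutting lines of the dual arrangement into pieces that give cubic curves, and we follow \cite{Ba,LS3} in intersecting the resulting cones. Only after $P$ has been placed on a curve can we find projections with few ordinary lines. For sets already known to lie on a curve of bounded degree, Makhul and Swanepoel \cite{MS} have recently determined, without general position, which curves can support many $(d+1)$-point hyperplanes.

\section{Notation and tools}

We write $W$ for the number of ordinary planes of $P$. A connecting line is \emph{simple} or \emph{triple} if it has two or three points of $P$, and \emph{rich} if it has more. Projection from $p$ is denoted by $\pi_p$. Curves are complex algebraic curves. Implicit constants are absolute until Section~\ref{sec:structure}.

\subsection{Incidences}

\begin{theorem}\label{inc}
\begin{enumerate}
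\item[(i)] \textup{\cite{ST}} In a set of $n$ points, $O(n^2/s+nt)$ pairs lie on lines that contain between $s$ and $t$ of the points.
\item[(ii)] \textup{\cite{Be}} A set of $n$ points, at most $n-j$ of them collinear, spans $\Omega(nj)$ lines.
\item[(iii)] \textup{\cite{PSh}} There are $O(N^{7/5})$ incidences between $N$ points of $\RP^1\times\RP^1$ and the graphs of $N$ distinct projective transformations.
\end{enumerate}
\end{theorem}

\subsection{Cubics and quartics}

\begin{theorem}[{\cite[Theorem 1.5]{GT}}]\label{GT}
Suppose that $N$ points of $\RP^2$ span at most $KN$ ordinary lines, where $K\ge1$ and $N$ is large in terms of $K$. Up to a projective transformation and $O(K)$ points, they form a collinear set, a coset of a finite subgroup of an irreducible cubic, or a regular $m$-gon together with the $m$ points at infinity on its chords.
\end{theorem}

\begin{lemma}[{\cite[proof of Proposition 5.1]{GT}}]\label{grid}
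Let $S$ be a path along one line of the arrangement dual to a finite planar set. Suppose that each vertex within graph distance two of $S$ is on exactly three lines, and that each edge joining two such vertices borders two triangles. Then the points dual to the lines meeting $S$ lie on a cubic curve.
\end{lemma}

An irreducible non-planar quartic in $3$-space is either an intersection of two quadrics, in which case no three of its points are collinear, or a smooth rational curve.

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{LS3}}]\label{LS}
\begin{enumerate}
\item[(i)] Suppose that $N$ points of $\RP^3$, no three collinear, have at most $KN^2$ ordinary planes, where $K\ge1$ and $N$ is large in terms of $K$. Up to $O(K)$ points, they lie on a plane or on two conics, or form a coset on an elliptic or acnodal quartic.
\item[(ii)] Any $N$ points on a smooth rational space quartic contain $O(N^{8/3})$ coplanar quadruples.
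\end{enumerate}
\end{theorem}

\subsection{Projections}

We use the following form of the classical trisecant lemma.

\begin{lemma}\label{tri}
Let $\alpha,\beta$ be irreducible curves of degree at most $D$ in $\mathbb{CP}^3$, possibly equal, that do not lie in a common plane. Then all but $O_D(1)$ points $q$ lie on only $O_D(1)$ lines that meet $\alpha$ and $\beta$ in two distinct points other than $q$.
\end{lemma}

\begin{proof}
The sets in question are constructible of bounded complexity, so it suffices to prove finiteness. This is clear for two skew lines, so assume that $\alpha$ is not a line.

A point $q$ on infinitely many such lines gives an irreducible curve of pairs $(x,y)\in\alpha\times\beta$ collinear with $q$. At a general such pair, the tangents to $\alpha$ and $\beta$ both lie in a tangent plane of the cone with vertex $q$. Different points $q$ give different curves. So if there are infinitely many $q$, a general tangent of $\alpha$ meets a general tangent $T$ of $\beta$. The projection of $\alpha$ from $T$ then has zero derivative, and $\alpha$ lies in a plane through $T$. This plane is determined by $\alpha$, so it contains $\beta$, a contradiction.
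\end{proof}

\section{The dual arrangement}\label{sec:dual}

Throughout this section, $P$ is not contained in the union of a plane and a line. The excluded case is treated in the proof of Theorem~\ref{lines}.

\subsection{Connecting planes}

Let $v$ be a connecting plane, with $|v|$ points of $P$ and $t(v)$ triple lines. For a point $p$ of $v$, let $k(v,p)$ be the number of connecting lines in $v$ through $p$. Put
\[
I(v)=\sum_{p\in v}k(v,p),\qquad \sigma(v)=I(v)-3|v|.
\]
An ordinary plane has $\sigma=-3$. We call $v$ \emph{regular} if it is of one of four kinds.
\begin{itemize}
\item A \emph{quadrangle} has four points and no triple line. Here $\sigma=0$.
\item A \emph{bowtie} has five points on two triple lines that share a point, its \emph{centre}. Each other point is on one triple and two simple lines. Here $\sigma=-1$.
\item A \emph{Pasch} plane has six points and four triple lines. Each point is on two triple lines and one simple line. Here $\sigma=0$.
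\item A \emph{non-Fano} plane has seven points and six triple lines. Four points are on three triple lines and no other line. The other three are on two triple and two simple lines, and each triple line contains exactly one of these three. Here $\sigma=3$.
\end{itemize}
All other connecting planes are \emph{singular}. A singular plane that is not ordinary is \emph{heavy}.

\begin{lemma}\label{heavy}
There is a constant $N_0>7$ such that every heavy plane satisfies $\sigma-\frac12t=\Omega(I)$, and $\sigma-\frac52t=\Omega(I)$ if $|v|\ge N_0$.
\end{lemma}

\begin{proof}
First let $|v|$ be large. If at most one point has $k<40$, then $I\ge36|v|$, and $t\le I/3$ gives $\sigma-\frac52t\ge I/12$. Otherwise the line $L$ through two such points contains all but $39^2$ points, so $t=O(1)$. At least two points are off $L$, and they have $k\ge|L|$. At most one point has $k=2$. Hence $\sigma\ge2|L|-7$, and $I=\sigma+3|v|=O(\sigma)$.

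For the remaining bounded sizes it suffices to show that $2\sigma>t$.

If some point has $k=2$, let its two lines have $i,j\ge2$ further points. Then $\sigma=2(i-1)(j-1)-3$. As $v$ is not a bowtie, $\sigma\ge1\ge t$.

Now let all points have $k\ge3$. We have $2\sigma-t\ge\sum_p(\frac53k(v,p)-6)$, which is positive if at most one point has $k=3$. So let $L$ join two points with $k=3$. The $j\le4$ points off $L$ lie in a $2\times2$ grid. If $|L|\ge4$, then $\sigma\ge j$ and $t\le\binom j2<2j$. If $|L|\le3$, then $|v|\le7$ and there is no rich line, so $2\sigma-t=2|v|(|v|-4)-7t$. For $|v|=4,5,6,7$ we have $t\le0,2,4,6$ respectively, since the Fano plane is not real. Equality gives the four regular planes, and otherwise $2\sigma>t$.
\end{proof}

\subsection{An inequality of Melchior type}

We pass to the dual space. A point $p\in P$ becomes a plane, which we call the \emph{sheet} $p$. Connecting lines become the lines in which sheets meet, and connecting planes become the \emph{vertices} of the arrangement. We keep all their names and adjectives. The vertices cut the lines into \emph{edges}, and the lines cut each sheet into polygonal \emph{faces}. An edge is simple or triple according to its line.

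The line arrangement in the sheet $p$ is dual to $\pi_p(P\setminus\{p\})$, and $k(v,p)$ of its lines pass through $v$. We say that $v$ is \emph{double in $p$} if $k(v,p)=2$. A regular vertex is double in $p$ exactly when it is a bowtie with centre $p$.

Let $s(f)$ be the number of sides of a face $f$. Euler's formula in the sheet $p$ gives Melchior's identity
\[
\sum_{v}(3-k(v,p))-\sum_{f}(s(f)-3)=3.
\]
Define the \emph{balance} of an edge $e$ to be
\[
b(e)=\sum_{f\supset e}\Bigl(1-\frac3{s(f)}\Bigr)+\frac{\nu(e)}4 .
\]
Here $\nu(e)$ is the number of non-Fano ends minus the number of bowtie ends if $e$ is triple, and is $0$ otherwise. A bowtie is an end of $4$ triple edges and a non-Fano vertex of $12$. Summing Melchior's identity over all sheets therefore gives
\begin{equation}\label{euler}
\sum_{v\text{ heavy}}\sigma(v)+\sum_e b(e)=3W-3n .
\end{equation}

A triple edge $e$ borders six faces $f_1,\dots,f_6$ in cyclic order, with $f_i$ and $f_{i+3}$ in the same sheet. Each of them has a second side at a given end $v$ of $e$. We call $f_i$ \emph{smooth at $v$} if the second sides of $f_{i-1},f_i,f_{i+1}$ at $v$ lie in one sheet.

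\begin{lemma}\label{smooth}
\begin{enumerate}
\item[(i)] At a bowtie, the four faces outside the sheet of its centre are smooth.
\item[(ii)] At a Pasch vertex, three alternate faces are smooth.
\item[(iii)] At a non-Fano vertex, the two faces in the sheet with $k=4$ are smooth, and their second sides are simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Take affine coordinates $(z,y)\in\mathbb R\times\mathbb R^2$ at $v$, with $e$ along the positive $z$-axis. The three sheets through $e$ give three lines, hence six rays, in the $y$-plane. The other sheets through $v$ are the graphs $z=\lambda(y)$ of linear forms. The second side of $f_i$ is the graph of $\max\lambda$ over the $i$th ray. So $f_i$ is smooth if $\max\lambda$ is linear between rays $i-1$ and $i+1$.

In (i) there are two forms, which agree on the line of the centre. In (ii) there are three forms, and one pair agrees on each line. Their maximum breaks along one ray of each line, and these rays positively span the plane, so they alternate. In (iii) the four forms are the vertices of a parallelogram, and their maximum breaks along the four rays of the two sheets with $k=3$. On each of the other two rays a single form attains the maximum.
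\end{proof}

\begin{lemma}\label{sandwich}
Suppose that $f_i$ is smooth at both ends of $e$, and that $f_{i-1},f_i,f_{i+1}$ are triangles, with apexes $x_{i-1},x_i,x_{i+1}$ opposite $e$. Then $x_i$ is ordinary, and all but one of the sheets through it contain all three apexes.
\end{lemma}

\begin{proof}
The apexes lie on a line $M$, the intersection of the two sheets given by smoothness, and $M$ is skew to the line of $e$. Lift $e$ and its faces to the $3$-sphere. Then $x_i$ is a positive combination of $x_{i-1}$ and $x_{i+1}$.

Let $g$ be a linear form defining a sheet that does not contain $e$, with $g>0$ on the interior of $e$. No sheet cuts a face, so $g\ge0$ at all three apexes. If $g(x_i)=0$, then $g$ therefore vanishes on $M$. The only sheet through $x_i$ that contains $e$ is the sheet of $f_i$.
\end{proof}

We call such a triple of triangles a \emph{sandwich} on $e$. Let $e$ be a triple edge with a bowtie at one end. Lemma~\ref{smooth} gives the following.
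\begin{itemize}
\item[(A)] If the other end is a bowtie, then two opposite faces are smooth at both ends. So $e$ has a sandwich or at least two non-triangular faces.
\item[(B)] If the other end is Pasch, then some face is smooth at both ends. So $e$ has a sandwich or a non-triangular face.
\end{itemize}
In both cases we take the middle face of the sandwich outside the sheet of the first bowtie's centre.

\begin{prop}\label{ineq}
We have
\[
\sum_{v\text{ singular}}I(v)+\sum_e\max(b(e),0)=O(W).
\]
\end{prop}

\begin{proof}
Let $b(e)<0$. Then $b(e)\ge-\frac12$, and $e$ is a triple edge with a bowtie end $v$. We charge the deficit $-b(e)$ to a singular vertex.

If the other end is singular, the deficit is at most $\frac14$ and we charge it to that end. A heavy vertex receives at most $\frac12t$ in this way. An ordinary vertex on a triple line has four points and receives $O(1)$.

Otherwise, by (A) and (B), $e$ has a sandwich. Let $x$ be its middle apex. If $|x|<N_0$, we charge $x$, which receives $O(1)$ in all. Suppose that $|x|\ge N_0$. One outer triangle of the sandwich lies in the sheet of the centre of $v$. Its apex $x'$ is joined to $v$ by an edge on the other triple line of $v$, and $|x'|\ge|x|$ by Lemma~\ref{sandwich}. So $x'$ is heavy, and we charge it. There are at most $2t(x')$ choices for the edge $x'v$ and then two for $e$, so $x'$ receives at most $2t(x')$ more.

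Now \eqref{euler} and Lemma~\ref{heavy} give the claim with the first sum restricted to heavy vertices.

It remains to treat an ordinary vertex $x$ whose points are $m\ge4$ points of a line $M$ and one more, so that $I(x)=3m$. Choose an edge $xw$ on $M$. If $w$ is heavy, charge $m$ to it; it receives at most $2I(w)$ in all. Otherwise $w$ is ordinary, and both $x$ and $w$ are double in each of the $m$ sheets through $M$. If both faces at $xw$ in such a sheet were triangles, then all lines of that sheet except $M$ would be concurrent, and $P$ would lie in a plane and a line. Hence $b(xw)\ge m/4$, and each edge is used at most twice.
\end{proof}

\subsection{Clean edges}

Distances are measured in the graph of vertices and edges. An edge $e$ is \emph{good} if both ends are regular, $b(e)=0$, and no triangle on $e$ has a singular apex. It is \emph{clean} if all edges within distance $20$ are good. A vertex is \emph{dirty} if it is within distance $3$ of an edge that is not clean.

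Positive balances are bounded below by an absolute constant. An edge of negative balance has a singular end or a sandwich. A vertex $v$ meets $O(I(v))$ edges and faces. So by Proposition~\ref{ineq}, only $O(W)$ edges are not good. Since regular vertices have bounded degree, it follows that
\begin{equation}\label{dirty}
\#\{\text{edges that are not clean}\}+\sum_{v\text{ dirty}}|v|=O(W).
\end{equation}

The next two lemmas concern vertices, edges and faces within distance $15$ of a clean edge.

\begin{lemma}\label{rules}
Let $p$ be a sheet.
\begin{enumerate}
\item[(i)] An edge of a non-triangular face of $p$ has an end that is double in $p$.
\item[(ii)] Let $vw$ be an edge in $p$, with $v$ double in $p$, that borders a triangle of $p$. The second side of this triangle at $w$ is simple. Either $w$ is Pasch and the other face of $p$ at $vw$ is not a triangle, or $w$ is non-Fano with $k(w,p)=4$.
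\item[(iii)] If $k(w,p)=4$, then the lines of $p$ through $w$ are alternately simple and triple. Each triple edge of $p$ at $w$ has its other end double in $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $b=0$, an edge of a non-triangular face is triple and has a bowtie end. At a bowtie, every face outside the sheet of the centre has a simple side and so is a triangle. This gives (i).

Now let $vw$ be a triple edge with $v$ a bowtie of centre $p$. It has no sandwich, and only its two faces in $p$ can be non-triangular. There are three cases.

If $w$ is a bowtie, then by (A) neither of these faces is a triangle. If $w$ is Pasch, then one of them has a simple second side at $w$ and is a triangle, and by (B) the other is not. If $w$ is non-Fano, then $b=0$ makes all six faces triangles. By Lemmas~\ref{smooth} and~\ref{sandwich}, the sheet through $vw$ with $k=4$ at $w$ must then be $p$, and both second sides in $p$ at $w$ are simple.

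This proves (ii). It also proves (iii), because $b=0$ forces a bowtie at the other end of every triple edge from a non-Fano vertex.
\end{proof}

\begin{lemma}\label{row}
Let $S$ be a path along a simple line of the sheet $p$. The faces of $p$ along one side of $S$ are triangles. If one of their apexes is double in $p$, then all are, and every vertex of $S$ is Pasch or non-Fano.
\end{lemma}

\begin{proof}
No vertex of a simple line is double, so the faces are triangles. Let $x,x'$ be the apexes over two consecutive edges, which meet at $w$, and let $x$ be double. Apply Lemma~\ref{rules}(ii) to $xw$. If $w$ is Pasch, then the face between $wx$ and $wx'$ is not a triangle, so $x'$ is double by (i). If $w$ is non-Fano, then $wx'$ is triple, and $x'$ is double by (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lines}]
First suppose that $P\subset\Pi\cup\ell$ for a plane $\Pi$ and a line $\ell$, meeting in $z$. Put $j=|P\setminus\Pi|$ and $P_0=(P\cap\Pi)\setminus\{z\}$. The set $P_0$ is not collinear, so it spans at least $|P_0|$ lines \cite{BE}. At most $|P_0|/2$ of them contain $z$. If $\lambda$ of them miss $z$, then $\lambda\ge|P_0|/2$, so $P$ has $O(j\lambda)$ connecting lines. Each of the $\lambda$ lines spans an ordinary plane with each point off $\Pi$. Thus
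\begin{equation}\label{planeline}
W\ge j\lambda ,
\end{equation}
and we are done in this case.

Otherwise the results of this section apply. By \eqref{dirty}, it suffices to count the lines $L$ all of whose edges are clean. Fix a sheet $p\supset L$ and a generic affine chart of it. Let $x$ be a vertex of $p$ off $L$ at minimum Euclidean distance from $L$. The $k=k(x,p)$ lines through $x$ reach $L$ along edges, which bound $k-1$ consecutive triangular faces. The $k-2$ inner edges end at vertices of $L$ that are double in $p$.

Suppose that $L$ is triple. If $k=2$, then Lemma~\ref{rules}(ii) says that $L$ is simple. If $k\ge3$, then (ii) applied to an inner edge gives $k=4$. The two inner edges are then adjacent and both triple, contrary to (iii). So no triple line is entirely clean, and there are $O(W)$ triple lines.

Suppose that $L$ is simple. It has no double vertex, so $k=2$. By Lemma~\ref{row}, every vertex of $L$ is Pasch or non-Fano, and so lies on two triple lines of $p$. There are at least $(n-2)/5$ vertices on $L$. Hence $p$ contains $\Omega(n)$ triple lines, while it contains fewer than $n$ lines in all. Summing over $p$, the number of entirely clean simple lines is at most a constant times the number of triple lines.

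The last assertion follows from Theorem~\ref{inc}(ii).
\end{proof}

\section{Structure theorem}\label{sec:structure}

Let $P$ be as in Theorem~\ref{main}. Implicit constants may now depend on $K$ and $\delta$. The set $P$ does not lie in a plane and a line, since otherwise \eqref{planeline} and Theorem~\ref{inc}(ii) would give $W=\Omega(n^3)$. So Section~\ref{sec:dual} applies with $W=O(n^2)$.

A \emph{stretch} is a maximal path of clean edges on a simple line $aa'$. A point of $P\setminus\{a,a'\}$ \emph{crosses} the stretch if its sheet contains one of the stretch's vertices. There are $O(n^2)$ stretches.

\begin{lemma}\label{stretch}
For a stretch $S$ on the line $aa'$, at least one of the following holds.
\begin{enumerate}
\item[(i)] All but at most $15$ of the points crossing $S$ lie on a curve of degree at most $9$.
\item[(ii)] Every vertex $v$ of $S$ is Pasch or non-Fano. Moreover, in one of the sheets $a,a'$, both triple lines through $v$ contain a bowtie within distance two of $v$.
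\end{enumerate}
\end{lemma}

\begin{proof}
Extend $S$ by three edges at each end and work in the sheet $a$. Consider the triangles on either side of this path. If one has a double apex, then Lemma~\ref{row} gives (ii).

Otherwise, by Lemma~\ref{rules}(iii), the vertices of the path and the apexes all have $k=3$, since any triangle with a corner where $k=4$ also has a double corner. By Lemma~\ref{rules}(i), all faces at edges between these vertices are triangles. So on each side the apexes form a path along another line.

Consider the triangles on the outer side of such a second path. If one has a double apex, then the second line is simple by Lemma~\ref{rules}(ii), and all these apexes are double by Lemma~\ref{row}. Both lines of $a$ crossing $S$ at a vertex $v$ then reach a double vertex in two steps. They are therefore triple, so $v$ is Pasch and (ii) holds. If there is no double apex, then the new apexes again have $k=3$, and Lemma~\ref{grid} applies.

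We argue in the same way in $a'$. Unless (ii) holds, the points crossing $S$ lie on two cubic cones with vertices $a$ and $a'$. A common component of the cones is a plane through $aa'$, and it contains at most five of these points. B\'ezout's theorem now gives (i).
\end{proof}

For $\eta>0$, let $\Gamma_\eta$ be the union of all irreducible curves of degree at most $9$ that contain at least $\eta n$ points of $P$. Two such curves share at most $81$ points, so there are at most $2/\eta$ of them when $n$ is large.

\begin{lemma}\label{cover}
Let $0<\eta\le1$ and let $n$ be large in terms of $\eta$. Then $|P\setminus\Gamma_\eta|=O(\eta n)$, and $\Gamma_\eta$ has $O(\log(2/\eta))$ components. The implicit constants do not depend on $\eta$.
\end{lemma}

\begin{proof}
Put $T=P\setminus\Gamma_\eta$. We count the pairs $(q,v)$ where $q\in T$ and $v$ is a vertex on the sheet $q$.

By \eqref{dirty}, there are $O(n^2)$ pairs with $v$ dirty. Suppose that $v$ is not dirty. We claim that $q$ crosses, within distance two of $v$, a stretch satisfying Lemma~\ref{stretch}(i). If the sheet $q$ has a bowtie or quadrangle within that distance, take a simple line through it that is not in $q$. The stretch on this line cannot satisfy (ii). If $v$ is non-Fano, then a triple edge of $q$ leads from $v$ to a bowtie. The remaining case is that $v$ is Pasch. Take a simple line $aa'$ through $v$ that is not in $q$. The lines $aq$ and $a'q$ are triple, so (ii) would again give a nearby bowtie on $q$. This proves the claim.

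At most $9\eta n+15$ points of $T$ cross a stretch satisfying (i). Hence there are $O(\eta n^3)$ pairs. It remains to show that all but $O(\eta n)$ points $q\in T$ have $\Omega(n^2)$ vertices on their sheets.

Every line through a point of $T$ has fewer than $\eta n$ points. By Theorem~\ref{inc}(i), after discarding $O(\eta n)$ points $q$, we may assume that at most $\delta n/4$ points lie on lines through $q$ with more than $n^{1/10}$ points. Since $P$ is $\delta$-spread, each vertex of the sheet $q$ is then missed by $\Omega(n^{9/10})$ lines of that sheet. If two of its lines had fewer than $n^{2/5}$ vertices each, then at most $n^{4/5}$ lines would miss their common vertex. So all lines of $q$ but one have at least $n^{2/5}$ vertices.

All vertices on rich lines are singular. By Proposition~\ref{ineq}, after discarding a further $O(n^{9/10})$ points, we may assume that the sheet $q$ has at most $n^{11/10}$ incidences between vertices and rich lines. It then has at most $1+n^{7/10}$ rich lines. Consequently each plane through $q$ misses at least $\delta n/2$ points that lie on simple or triple lines through $q$. Theorem~\ref{inc}(ii), applied to the projection from $q$, gives $\Omega(n^2)$ vertices.

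For the last assertion, apply the first with $\theta$ in place of $\eta$. It shows that only $O(1)$ components contain between $\theta n/2$ and $\theta n$ points. Now sum over dyadic $\theta$.
\end{proof}

Fix $\eta_0$ with $|P\setminus\Gamma_{\eta_0}|\le\delta n/2$. Then $\Gamma_{\eta_0}$ lies neither in a plane nor in two lines.

\begin{lemma}\label{nonline}
For some $\eta_2=\Omega(1)$, a component of $\Gamma_{\eta_2}$ is not a line.
\end{lemma}

\begin{proof}
Choose $\eta_1$ small in terms of $\eta_0$, and then $\eta_2$ small in terms of $\eta_1$. Suppose that $\Gamma_{\eta_2}$ consists of lines. We show that $W=\Omega(n^3)$, a contradiction.

\emph{Case 1: the lines of $\Gamma_{\eta_1}$ are pairwise skew.}
Take three lines $L_1,L_2,L_3$ of $\Gamma_{\eta_0}$. There are at least $\eta_0^3n^3$ triples $(a_1,a_2,a_3)$ with $a_i\in P\cap L_i$. Only $O(n^2)$ of them are collinear or span a plane containing some $L_i$. Of the rest, $O(\eta_1n^3)$ are coplanar with a point of $P\setminus\Gamma_{\eta_1}$.

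Let $L_4$ be another line of $\Gamma_{\eta_1}$. For $a_i\in P\cap L_i$, $i=3,4$, the planes through $a_3a_4$ define a projective map $L_1\to L_2$ whenever $a_3a_4$ is skew to both lines. The $O(n)$ other pairs $(a_3,a_4)$ are in $O(n^2)$ coplanar quadruples. The lines that define a given map lie in one ruling of a smooth quadric, and this ruling contains $L_1$. As $L_3$ is skew to $L_1$, at most two lines of the ruling other than $L_3$ meet $L_3$. So each map arises at most twice, and Theorem~\ref{inc}(iii) gives $O(n^{14/5})$ coplanar quadruples.

Hence at least half of the triples span planes with exactly three points.

\emph{Case 2: two lines $L_1,L_2$ of $\Gamma_{\eta_1}$ lie in a plane $\Pi$.}
Send $\Pi$ to infinity. Let $M_1,\dots,M_s$ be the lines of $\Gamma_{\eta_2}$ not in $\Pi$, so that $1\le s=O(\log(1/\eta_2))$. Let $\mathcal L$ be the set of lines that join a point of $P\cap L_1$ to a point of $P\cap L_2$ and miss $L_1\cap L_2$ and all $M_i$. Then $|\mathcal L|\ge\eta_1^2n^2/2$, and at most $n$ of these lines pass through any point.

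Put $J=\lfloor\eta_2n/2\rfloor$ and $T=P\setminus\Gamma_{\eta_2}$. Let $Z$ consist of the first $J$ and the last $J$ affine points of $P$ on each $M_i$. For $\ell\in\mathcal L$, the affine planes through $\ell$ are parallel, and so are linearly ordered. Take the first $J$ of them that contain an affine point of $P\cap\bigcup M_i$. Every such point in these planes belongs to $Z$.

Each chosen plane is ordinary unless it contains two affine points, one in $Z$ and the other in $Z\cup T$. In that event $\ell$ passes through the point at infinity of the line joining them. So the number of chosen planes that are not ordinary is at most
\[
|Z|(|Z|+|T|)n=O\bigl(J\eta_2\log^2(1/\eta_2)\,n^2\bigr)\le J|\mathcal L|/2 .
\]
This leaves $\Omega(n^3)$ ordinary planes.
\end{proof}

Let $\gamma$ be an irreducible curve that is not a line. Write $\Pi_\gamma$ for its plane if it is planar, and put $\Pi_\gamma=\emptyset$ otherwise. A \emph{mark} of a point $a\in P\cap\gamma$ is a line through $a$, not in $\Pi_\gamma$, with at least three points of $P$.

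Let $\Gamma\supset\gamma$ be a curve of degree at most $D$. Apply Lemma~\ref{tri} to all pairs of components of $\Gamma$. For a coplanar pair, note that its plane either is $\Pi_\gamma$ or meets $\gamma$ in $O_D(1)$ points. We obtain two facts.
\begin{itemize}
\item[(C)] All but $O_D(1)$ points $a\in\gamma$ lie on only $O_D(1)$ lines outside $\Pi_\gamma$ that meet $\Gamma$ in two further points.
\item[(D)] All but $O_D(1)$ points $q\notin\Gamma\cup\Pi_\gamma$ lie on only $O_D(1)$ lines that meet $\gamma$ and contain a second point of $\Gamma$.
\end{itemize}

\begin{lemma}\label{curve}
All but $O(1)$ points of $P$ lie on a curve of degree $O(1)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be given by Lemma~\ref{nonline}. If $\gamma$ is not planar, put $\gamma'=\gamma$. Otherwise let $\gamma'$ be a component of $\Gamma_{\eta_0}$ not in $\Pi_\gamma$.

Let $\Gamma\supset\gamma$ be a curve of degree at most $D$, and suppose that $T=P\setminus\Gamma$ has at most $cn$ points, for a small constant $c$. We construct a curve containing $\gamma$, of degree $O(1)$, that misses only
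\begin{equation}\label{boot}
O_D(1)+O(|T|^2/n)
\end{equation}
points of $P$. Here $c$ and the constants without a subscript do not depend on $D$.

Discard the $O_D(1)$ exceptions in (C). By (C) and (D), the remaining points of $P\cap\gamma$ have at most $O_D(n)+9|T|^2$ marks in total. The last term accounts for the marks containing two points of $T$.

Consider the $\Omega(n^2)$ pairs of distinct points $a\in P\cap\gamma$ and $a'\in(P\cap\gamma')\setminus\Pi_\gamma$, with $a\notin\gamma'$ if $\gamma'\ne\gamma$. If $aa'$ is not simple, then it is a mark of $a$, and each mark accounts for at most nine points $a'$. So at least half of the pairs give simple lines. By \eqref{dirty}, these lines have on average $O(1)$ edges that are not clean.

Next, count the triples $(a,a',q)$ where $q\in P\setminus(\gamma\cup\gamma')$ and $a,a',q$ span a dirty plane. That plane is not $\Pi_\gamma$. If it does not contain $\gamma'$, then it contains at most $81$ pairs $(a,a')$, and \eqref{dirty} gives $O(n^2)$ triples in all. Each $q$ lies in at most one plane containing $\gamma'$, and that plane has at most $9n$ pairs. So there are $O(n^2)$ triples.

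By averaging, we can choose a simple line $aa'$ with three properties. It has $O(1)$ stretches. Its dirty vertices contain $O(1)$ points off $\gamma\cup\gamma'$. The number of marks of $a$ is bounded by \eqref{boot}.

Each vertex of $aa'$ is dirty or on a stretch. A Pasch or non-Fano plane through the simple line $aa'$ has two triple lines through $a$, and at least one of them is a mark. This mark determines the plane. So the number of points crossing stretches of the second kind in Lemma~\ref{stretch} is bounded by \eqref{boot}. The union of $\gamma$, $\gamma'$ and the curves from the other stretches is as required.

Now take $c$ so small that the second term of \eqref{boot} is at most $|T|/2$. Take $D=O(1)$ at least as large as the degree just obtained, and large enough that Lemma~\ref{cover} provides a curve $\Gamma$ with $|T|\le cn$. Choose $\Gamma\supset\gamma$ of degree at most $D$ with $|T|$ minimal. Then $|T|\le O_D(1)+|T|/2$.
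\end{proof}

A \emph{cycle} is a finite orbit of at least three points under a real projective transformation of $\RP^1$. Its successor map, in cyclic order, is projective. Hence two large cycles that differ in $O(1)$ points are equal, because their successor maps agree at three points.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Gamma$ be given by Lemma~\ref{curve}. Let $\gamma$ be any component of it, other than a line, that contains $\Omega(n)$ points of $P$. One exists by Lemma~\ref{nonline}.

By (C), all but $O(1)$ points $a\in P\cap\gamma$ have the following properties. They are smooth points of $\Gamma$, and they have $O(1)$ marks, each with $O(1)$ points. Moreover, $\pi_a$ maps the components of $\Gamma$ outside $\Pi_\gamma$ birationally onto distinct curves. It lowers the degree of $\gamma$ by one if $\gamma$ is not planar, and it preserves the degrees of the other such components.

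An ordinary line of $\pi_a(P\setminus\{a\})$ comes from a singular plane or from a bowtie with centre $a$. Such a bowtie contains a mark, so there are $O(n)$ of them. By Proposition~\ref{ineq}, at least half of the points $a$ lie on $O(n)$ singular planes. Call these points \emph{typical}. Theorem~\ref{GT} applies to their projections, and the collinear case is excluded because $P$ is $\delta$-spread.

Suppose first that $\gamma$ is not planar and that a typical projection gives an irreducible cubic. Then $\gamma$ is a quartic containing all but $O(1)$ points. Deleting those points leaves $O(n^2)$ ordinary planes, and hence $\Omega(n^3)$ coplanar quadruples. By Theorem~\ref{LS}, we have a coset $H\oplus x$ on an elliptic or acnodal quartic. If $4x\notin H$, every triple from the coset would span an ordinary plane. So we have type (i).

Suppose next that $\gamma$ is not planar and that typical projections give a regular polygon. Then $\gamma$ is a twisted cubic, and all but $O(1)$ of the other points lie on a line $L$. Up to $O(1)$ points, $P\cap\gamma$ is a cycle $Q$, which does not depend on $a$. The two conjugate fixed points of its successor map project to the line at infinity. So they lie in the plane spanned by $a$ and $L$ for every typical $a$, and hence they lie on $L$. We can therefore choose coordinates in which $Q=\{c(\pi j/m)\}$ and $L=\{u(\psi)\}$. Take a typical $a\in Q$. Up to $O(1)$ points, $P\cap L$ is cut out by the planes through $a$ and two more points of $Q$. This is type (iii).

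Finally, suppose that $\gamma$ is planar. It projects to a line, so a typical projection gives a regular polygon, with $\Pi_\gamma$ mapping to the line at infinity. All but $O(1)$ points off $\Pi_\gamma$ then lie on a conic $\gamma'$. Apply the same argument to $\gamma'$. We find that $\gamma$ is a conic, and that all but $O(1)$ points lie on $\gamma\cup\gamma'\cup\ell$, where $\ell=\Pi_\gamma\cap\Pi_{\gamma'}$.

With $\ell$ at infinity, the points on the two conics differ in $O(1)$ points from affinely regular polygons $Q$ and $Q'$. Let $U,U'\subset\ell$ be their cycles of chord directions. Projecting from a typical point of $Q$ shows that all but $O(1)$ points of $U$, and of $P\cap\ell$, lie in $U'$. By symmetry $U$ and $U'$ differ in $O(1)$ points, so $U=U'$. Thus $Q$ and $Q'$ are regular $m$-gons for the same Euclidean structure, and they have the same chord directions. A projective transformation fixing $\ell$ pointwise makes them congruent and coaxial. This is type (ii).
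\end{proof}

\section{Extremal configurations}

\begin{proof}[Proof of Theorem~\ref{min}]
Consider a configuration of type (ii). Apart from the planes of the two polygons, every connecting plane contains a vertex of each polygon and passes through one of the $m$ points at infinity. It meets each polygon's plane in a chord or in the tangent to the circumcircle at a vertex. It is ordinary exactly when at least one of these two lines is a tangent.

Each of the $2m$ tangents is parallel to $m/2+O(1)$ chords of the other polygon. So there are $m^2+O(m)$ ordinary planes. Take $m=\lceil n/3\rceil$ and include $n-2m$ points at infinity. For large $n$ this set is $\frac13$-spread, and it has $n^2/9+O(n)$ ordinary planes.

For the lower bound, apply Theorem~\ref{main} with $K=1$. In each type we count the ordinary planes that contain the tangent to a non-linear curve of the configuration at one of its points.
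\begin{itemize}
\item In type (i), the solutions of $2a\oplus b\oplus c=0$ give $n^2/2-O(n)$ such planes.
\item In type (ii), there are $m^2-O(m)$, where $n\le3m+O(1)$.
\item In type (iii), the planes through $c(\theta)$, $c(\theta')$ and $u(2\theta+\theta')$ give $m(m-1)=n^2/4-O(n)$.
\end{itemize}
Any point of space lies on $O(1)$ of these tangent lines, and hence on $O(n)$ of the counted planes. So adding or deleting $O(1)$ points leaves at least $n^2/9-O(n)$ of them ordinary.
\end{proof}

\section{Higher dimensions}

The induction below is that of \cite[Lemma 4.2]{LSd}, with Theorem~\ref{main} as its base. Implicit constants depend on $d$, $K$ and $\alpha$.

\begin{proof}[Proof of Theorem~\ref{higher}]
By Proposition~\ref{ineq}, there is an absolute constant $C_0$ such that, in any set to which it applies, at least half of the ordinary planes have at most $C_0$ points. Call an ordinary hyperplane in $\RP^d$ \emph{small} if it has at most $C_0+d-3$ points.

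We prove the following for all $d\ge3$. If $P$ satisfies the independence and hyperplane conditions and has $O(n^{d-1})$ small ordinary hyperplanes, then all but $O(1)$ points lie on an irreducible non-degenerate curve of degree $d+1$ that is elliptic, or rational and singular.

For $d=3$, the set is $(1-2\alpha)$-spread, does not lie in a plane and a line, and has $O(n^2)$ ordinary planes. Types (ii) and (iii) have at least $n/2-O(1)$ coplanar points, so the set is of type (i).

Let $d\ge4$. No three points are collinear, so a small ordinary hyperplane of $\pi_p(P\setminus\{p\})$ lifts to a small ordinary hyperplane of $P$. By averaging, the induction hypothesis applies to the projections from at least half of the points $p$, and gives curves $\gamma_p$ of degree $d$. The cones over two of them meet in a variety of dimension at most one and degree at most $d^2$, which contains all but $O(1)$ points of $P$.

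Some component $\gamma$ contains $\Omega(n)$ of these points $p$. Each component with sufficiently many points of $P$ projects from such a $p$ onto $\gamma_p$, and so is not planar. For all but $O(1)$ points $p\in\gamma$, the projection is birational on $\gamma$ and separates $\gamma$ from the other non-planar components \cite[Lemmas 2.2 and 2.4]{LSd}. Hence $\gamma$ is non-degenerate of degree $d+1$ and contains all but $O(1)$ points.

Such a curve is elliptic or rational \cite[Proposition 3.2]{LSd}. If it were smooth and rational, then so would be its projections from all but three of its points \cite[Lemma 3.7]{LSd}. This completes the induction.

Any $d$ smooth points of $\gamma$ are independent, by its group law \cite[Propositions 3.1 and 3.9]{LSd}. Deleting the other points of $P$ creates only $O(n^{d-1})$ new ordinary hyperplanes. The remaining set is in general position, and \cite[Theorem 1.1]{LSd} shows that it differs in $O(1)$ points from a coset as stated.
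\end{proof}

\end{document}
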